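\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\UD}{\underline\Delta}
\newcommand{\im}{\boldsymbol{i}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\gle}{\operatorname{gl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sminus}{\smallsetminus}
\newtheorem{prop}{}[subsection]
\renewcommand{\theprop}{\thesubsection.\Alph{prop}}

\title{Determinants and Shadows for the Alexander Invariants of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viro's $gl(1|1)$ and $sl(2)$ generalizations of the Conway function to trivalent graphs are reduced to each other. Their values on all colorings with the same holonomy are, up to explicit factors, the maximal minors of one matrix. For connected graphs the Pl\"ucker relations are the only universal relations among them. The face state sum is extended from plane diagrams to shadows of 4-manifolds, and the resulting invariant is computed.
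\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Two Generalizations of Conway Function}
Viro \cite{V} extended the multivariable Conway function from links to colored framed trivalent graphs in $\R^3$. He obtained two invariants, $\UD^1$ from quantum $gl(1|1)$ and $\UD^2$ from quantum $sl(2)$ at $\sqrt{-1}$, and expressed each as a state sum over the faces of a plane diagram.

Three matters were left open. The invariants were compared only for special colorings, and a complete reduction of one theory to the other was considered doubtful \cite[4.7]{V}. The dependence of $\UD^1$ on the orientations of edges was not determined. Finally, state sums for shadows and 4-manifolds, which motivated the whole construction, were not defined.

\subsection*{Later Developments}
Lieberum \cite{L} derived $\UD^1$ from the Kontsevich integral. Bao \cite{B} and Bao and Wu \cite{BW} identified it with a classically defined Alexander polynomial when every vertex has both an incoming and an outgoing edge. Costantino and Murakami \cite{CMu} found face models on plane diagrams at other roots of unity.

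Costantino, Geer and Patureau-Mirand \cite{CGP} extended $\UD^2$ by surgery to graphs in closed 3-manifolds with a cohomology class, and studied it for fundamental shadow links. For the empty graph their invariant is a normalized Reidemeister torsion \cite{BCGP}, and so is related to Seiberg-Witten invariants \cite{MT}. Parallel constructions for $gl(1|1)$ are due to Bao and Ito \cite{BI} and Geer and Young \cite{GY}.

\subsection*{Results}
We settle the three matters above for colors with complex values.

\begin{itemize}
\item \emph{The two theories are equivalent.} Every $sl(2)$-colored graph, with or without boundary, has a $gl(1|1)$-coloring with the same Reshetikhin-Turaev matrix. Every $gl(1|1)$-colored graph has an $sl(2)$-coloring with the same matrix up to an explicit non-zero factor (\ref{reduction}).

\item \emph{All colorings are governed by one matrix.} Let a closed graph have $2n$ vertices. Fix the holonomy, that is, the cycle of multiplicities $q^{4j}$, or the $sl(2)$-weights modulo 2. Then all the values of $\UD^1$ and $\UD^2$ are explicit non-zero multiples of maximal minors of one $n\times 2n$ matrix (\ref{det}, \ref{all}). The orientation selects the minor. This cannot be improved: for every connected graph and every choice of weights, the embeddings fill a Zariski dense subset of the cone over the Grassmannian (\ref{dense}).

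\item \emph{The face state sum extends to shadows.} It is defined on a shadow of a graph $\GG$ in the boundary $M$ of a 4-manifold $W$, for every class coming from $M\sminus\GG$ that gives no face a forbidden color. Its value is
$$(-1)^{b_1(W)+b_2^+(W)}\int_{H^1(W;\R/2\Z)}\UD(M,\GG,\omega+\theta)\,d\theta,$$
where $\UD(M,\GG,\omega)$ is the normalized invariant of \cite{CGP} (\ref{shadow}). Suitable shadows exist for all 4-dimensional 2-handlebodies and all classes of infinite order. Non-zero classes of finite order are reached after adding two auxiliary circles (\ref{exist}, Section \ref{finite}).
\end{itemize}

Thus the face model does give invariants of 4-manifolds, but they do not distinguish smooth structures (\ref{nosmooth}).

\subsection*{Sources of the Methods}
The first result rests on a symmetry of Boltzmann weights noticed in \cite[2.6]{V}. The description of the $R$-matrix as an exterior power goes back to Kauffman and Saleur \cite{KS}. The density proof ends with an argument familiar from groups generated by pseudo-reflections, cf.\ \cite{BH}.

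Shadows and their semisimple state sums are due to Turaev \cite{T}. We cut a shadow into pieces as Carrega and Martelli \cite{CM} do; see also \cite{Ca}. Beliakova and De Renzi \cite{BD} obtained formulas of a similar kind, expressing invariants of 2-handlebodies through the boundary, for finite-dimensional quantum groups.

\section{Preliminaries on the Two Functors}\label{s1}

References to \cite{V} use the numbering of the 2002 arXiv version. Put $\im^a=\exp(\pi\im a/2)$ and $\{x\}=x-x^{-1}$. Graphs are trivalent, possibly with end points and circle components, and are framed by surfaces that need not be orientable. Diagrams are read upwards.

\subsection{The $sl(2)$ Functor}
An \emph{$sl(2)$-coloring} of $\GG$ is a complex 1-chain $C$ whose coefficients, the \emph{weights}, are not odd integers, and whose boundary has coefficient $+1$ or $-1$ at each trivalent vertex. The vertex is called a \emph{sink} or a \emph{source}, respectively. To a weight $A$ we attach the \emph{parameter} $x=\im^{A+1}$ and the number $d(A)=1/\{x\}$. Note that $d(-A)=d(A)=-d(A+2)$.

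The functor $\RT^2$ assigns to an upward strand of weight $A$ the simple module $I(A)$ with basis $e_0,e_1$, where
$$He_0=(A+1)e_0,\quad He_1=(A-1)e_1,\quad Xe_0=\{x\}e_1,\quad Ye_1=e_0,$$
$Xe_1=Ye_0=0$ and $K=\im^H$. On a tensor product $X$ and $Y$ act as $X\otimes K^{-1}+1\otimes X$ and $Y\otimes1+K\otimes Y$. The $R$-matrix is $R=\im^{H\otimes H/2}(1+X\otimes Y)$, and quantum traces are taken with $K$. If $A+B\notin2\Z$, then
\begin{equation}\label{fusion}
I(A)\otimes I(B)\cong I(A+B+1)\oplus I(A+B-1).
\end{equation}

Consider adjacent upward strands with weights $A,B$ and parameters $x,y$. Write $e_{ab}=e_a\otimes e_b$, with upper indices for the dual basis. A positive crossing is $-\im^{(A-1)(B-1)/2}\rho(x,y)$, where
\begin{equation}\label{rho}
\begin{aligned}
\rho(x,y):\quad&e_{00}\mapsto xy\,e_{00},&&e_{10}\mapsto x\,e_{01},\\
&e_{01}\mapsto y\,e_{10}+(x^2-1)e_{01},&&e_{11}\mapsto-e_{11}.
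\end{aligned}
\end{equation}
A positive half-twist is the scalar $\im^{(A^2-1)/4}$. For $B=-A$ the minimum and maximum are
\begin{equation}\label{cup}
\cup=e_{01}-x\,e_{10},\qquad \cap=e^{10}+x\,e^{01}.
\end{equation}
A vertex with two upper legs of weights $A,B$ and one lower leg is
\begin{equation}\label{vertex}
\begin{aligned}
\text{sink:}\quad&e_0\mapsto\{xy\}e_{00},&&e_1\mapsto\{y\}e_{01}+y^{-1}\{x\}e_{10},\\
\text{source:}\quad&e_0\mapsto e_{01}-x\,e_{10},&&e_1\mapsto e_{11}.
\end{aligned}
\end{equation}
The parameter of the lower leg is $xy$ at a sink and $-xy$ at a source.

A closed graph cut at an edge of weight $A$ gives a scalar. Its product with $d(A)$ is $\UD^2(\GG)$, and does not depend on the cut. By \cite[8.1, 8.2]{V}, the planar circle of weight $A$ has value $d(A)$ and the planar theta graph has value $1$. The planar tetrahedron has value $1/d(A)$, where $A$ is the weight of the edge joining its sinks. For a link, $\UD^2$ is expressed through the Conway function \cite[8.6]{V}:
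\begin{equation}\label{link}
\UD^2(L)=\nabla(L)(x_1,\dots,x_r)\;\im^{\sum_{k,l}(A_kA_l-1)\operatorname{lk}(L_k,L_l)/2}.
\end{equation}

\subsection{The $gl(1|1)$ Functor}
A vertex of an oriented graph is \emph{odd} or \emph{even} according to the number of incoming edges. It is \emph{strong} if this number is 0 or 3. Let $\delta$ be $+1$ at odd vertices and $-1$ at even ones.

Fix $q=e^h$ with $h\ne0$. A \emph{$gl(1|1)$-coloring} consists of an orientation, cyclic orders at the strong vertices, and complex 1-chains $j,J$. It is required that $q^{4j}\ne1$ on each edge, and that $\p j=0$ and $\p J=-\delta$ at the trivalent vertices.

Each strand carries two basis vectors, a boson and a fermion. The functor $\RT^1$ sends a positive upward crossing to
$$q^{-j_1(1+J_2)-j_2(1+J_1)}\rho(q^{2j_1},q^{2j_2})$$
and a positive half-twist to $q^{-jJ}$. The invariant $\UD^1$ is the scalar of the cut graph divided by $\{q^{2j}\}$.

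\section{Complete Reduction of the Functors to Each Other}

\subsection{Common Boltzmann Weights}
In both theories we describe a basis vector on an arc by an arrow and a number $y$. For $sl(2)$, the arrow points up for $e_0$ and down for $e_1$, and $y$ is the parameter of the weight read along the arrow. For $gl(1|1)$, a boson is an arrow along the edge with $y=q^{2j}$, and a fermion is an arrow against the edge with $y=-q^{-2j}$. In both theories reversing the arrow replaces $y$ by $-y^{-1}$.

\begin{prop}[Dictionary]\label{dict}
Suppose that strong vertices are ordered counter-clockwise. In both theories the non-zero Boltzmann weights at extrema and vertices are as follows. Upper signs refer to minima and to vertices with two upper legs, lower signs to maxima and to vertices with two lower legs. These two legs are $a$ (left) and $b$ (right), and the third is $c$.
\begin{itemize}
\item An extremum has weight $1$ if its arrow points left, and $y^{\mp1}$ if it points right.
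\item A sink, or an odd vertex, has one incoming arrow. The weight is $\{y_c\}$, $\{y_b\}$ or $y_b^{\mp1}\{y_a\}$ when this arrow is on $c$, $b$ or $a$, respectively.
\item A source, or an even vertex, has one outgoing arrow. The weight is $1$, $y_a^{\mp1}$ or $1$ when this arrow is on $c$, $b$ or $a$, respectively.
\end{itemize}
A clockwise order at a strong vertex changes the sign.
\end{prop}

\begin{proof}
For $sl(2)$ this is Table 7 of \cite{V}. In Tables 1 and 2 of \cite{V}, the entries without fermions agree with the list as they stand. The other entries arise from them by reversing edges and substituting $-q^{-2j}$ for $q^{2j}$ \cite[2.6]{V}.

We spell out the strong vertices, which were left out of the comparison in \cite{V}. Put $x=q^{2j}$ and place the only boson on $c$, $b$, $a$ in turn. If all edges are incoming, Table 2 gives $\{x_c\}$, $\{x_b\}$, $-x_b^{\pm1}\{x_a\}$. If all are outgoing, it gives $1$, $-x_a^{\pm1}$, $1$. Both agree with the list.
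\end{proof}

\subsection{Partner Colorings}
Call a $gl(1|1)$-coloring and an $sl(2)$-coloring of $\GG$ \emph{partners} if the odd vertices are the sinks and $q^{2j}=\im^{A+1}$ on each edge. Here $A$ is read along the orientation of the first coloring.

Choose a diagram in which both strands go up at every crossing. Let $\kappa$ be the product of $-1$ for each clockwise strong vertex,
\begin{equation}\label{kappa}
-q^{-j_1(1+J_2)-j_2(1+J_1)}\,\im^{-(A_1-1)(A_2-1)/2}
\end{equation}
for each positive crossing, $q^{-jJ}\im^{-(A^2-1)/4}$ for each positive half-twist, and the inverse factors for negative ones. By \ref{dict} and Section \ref{s1}, the two vertex state sums are proportional term by term. Hence, with bases matched by arrows,
\begin{equation}\label{compare}
\RT^1(\GG)=\kappa\,\RT^2(\GG),\qquad\text{and}\qquad \UD^1(\GG)=\kappa\,\UD^2(\GG)\ \text{ for closed }\GG.
\end{equation}

\begin{prop}[Reduction Theorem]\label{reduction}
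Every $gl(1|1)$-coloring has a partner. Every $sl(2)$-coloring has a partner with $h=\pi\im/2$ and $\kappa=1$.
\end{prop}

\begin{proof}
For an oriented graph let $\mathbf1$ be the sum of its 1-strata. The coefficient of $\p\mathbf1$ is $-1$ or $3$ at an odd vertex, and $1$ or $-3$ at an even one. Thus $\p\mathbf1+\delta$ is divisible by 4. If $\delta$ sums to zero on each closed component, there is therefore an integer chain $m$ such that
$$\p(\mathbf1+4m)=-\delta\quad\text{at the trivalent vertices.}$$

For a $gl(1|1)$-coloring this assumption holds because $\p J=-\delta$. The weights $A=4hj/(\pi\im)-1-4m$ form a partner.

Now take an $sl(2)$-coloring. A closed component with $2n$ vertices has $n$ sinks and $3n$ edges. So for any orientation the number of its odd vertices has the parity of the number of sinks. Reversing the edges of a path changes parities only at its ends. Hence there is an orientation whose odd vertices are exactly the sinks; on non-closed components use also paths to end points. Choose $m$ as above and put
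$$j=\frac{1+4m+A}2,\qquad J=\frac{1+4m-A}2 .$$
With $q=\im$ this is a partner. The factor \eqref{kappa} equals $-\im^{-2(1+2m_1)(1+2m_2)}=1$, and a half-twist contributes $(-1)^m$. If there is no strong vertex, we can take $m=0$. If there is one, its cyclic order can be chosen to make $\kappa=1$.
\end{proof}

The case $m=0$ is the comparison of \cite[Section 4]{V}. From now on graphs are closed, and \emph{coloring} means $sl(2)$-coloring.

\section{Dependence of the Alexander Invariants on Coloring}

A coloring of $\GG\subset S^3$ defines its \emph{holonomy} $\omega\in H^1(S^3\sminus\GG;\C/2\Z)$, equal to $A+1$ on the meridian of an edge of weight $A$. The holonomy of a $gl(1|1)$-coloring is that of a partner. Since $q^{4j}=e^{\pi\im(A+1)}$, it depends only on the multiplicative cycle $q^{4j}$.

\subsection{Adding a Cycle}

\begin{prop}[Shift Lemma]\label{shift}
Let $z\subset\GG$ be an oriented circle passing through $s$ sinks. Draw $\GG$ so that at each vertex of $z$ the third edge lies to the left of $z$, and let $z'$ be the black-board parallel of $z$ on the right. Then
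$$\UD^2(\GG,C+2z)=(-1)^{1+s}e^{\pi\im\omega(z')}\Big(\prod x^{\pm1}\Big)\,\UD^2(\GG,C).$$
The product is over the half-twists on $z$, the exponent is the sign of the half-twist, and $x$ is the parameter of $C$ along $z$.
\end{prop}

\begin{proof}
The scalar of a half-twist is multiplied by $x^{\pm1}$, so we may erase all half-twists.

Let $\sigma$ be the one-dimensional module with $H=2$ and $X=Y=0$. Then $I(A)\otimes\sigma=I(A+2)$, with the same basis. Let $z$ pass each of its vertices from the lower leg to the upper right one. Replacing $y$ by $-y$ in \eqref{vertex} changes the sign of a sink and preserves a source. So the left hand side is $(-1)^s$ times the invariant of $\GG\cup z'$, with $z'$ colored by $\sigma$.

The double braiding of $\sigma$ with $I(B)$ is the scalar $e^{\pi\im(B+1)}$. Its twist and its double braiding with itself are trivial, and its quantum dimension is $-1$. Pulling $z'$ away by crossing changes gives the factor $-e^{\pi\im\omega(z')}$.

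We have assumed that $\GG$ is cut away from $z$. If $\GG=z$, the sign comes instead from $d(A+2)=-d(A)$.
\end{proof}

\subsection{Trees}\label{trees}
In each component with vertices choose a spanning tree and a half-edge outside it, the \emph{trunk}. By an isotopy, place these trees side by side, black-board framed, each growing up from its trunk. Every vertex $v$ then has one lower leg and two upper legs. Let $\mathcal L(v)$ and $\mathcal R(v)$ be the sets of vertices of its tree above the left and right legs.

For $v\ne w$ define $\epsilon(v,w)=-\epsilon(w,v)=\pm1$ by requiring $\epsilon(v,w)=1$ in the following cases:
\begin{itemize}
\item $w\in\mathcal L(v)$, or $v\in\mathcal R(w)$;
\item $v\in\mathcal L(u)$ and $w\in\mathcal R(u)$ for some $u$;
\item the tree of $v$ is to the left of the tree of $w$.
\end{itemize}
Put $\epsilon(v_1,\dots,v_s)=\prod_{k<l}\epsilon(v_k,v_l)$.

Consider one tree, with fixed weights on its free upper legs, the \emph{leaves}. Let their parameters be $x_1,\dots,x_r$. Identify the tensor product of their modules with the exterior algebra of $E=\C^r$ by $e_{a_1\dots a_r}=\xi_1^{a_1}\wedge\dots\wedge\xi_r^{a_r}$. The coproduct gives
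\begin{equation}\label{XY}
Xf=f\wedge\zeta,\quad \zeta=\sum_k\frac{\{x_k\}}{x_{k+1}\cdots x_r}\,\xi_k,\qquad Y\xi_k=x_1\cdots x_{k-1}.
\end{equation}

We take the weights of the leaves from a coloring of $\GG$. Any set $Q$ of vertices of the tree may be declared the set of sources. This determines the weights on the tree and its trunk, and their classes modulo 2 do not depend on $Q$. Let $V_Q$ be the resulting morphism from the module of the trunk to $\Lambda E$.

\begin{prop}[Lemma]\label{tree}
There are $\lambda\ne0$ and vectors $\eta_v\in E$ such that for every $Q=\{v_1,\dots,v_s\}$
$$V_Qe_0=\lambda\,\eta_Q,\qquad \eta_Q=\epsilon(v_1,\dots,v_s)\,\eta_{v_1}\wedge\dots\wedge\eta_{v_s}.$$
\end{prop}

\begin{proof}
For an edge $a$, let $u_a$ be the product of the parameters of the leaves above it, and $\zeta_a$ the vector \eqref{XY} formed from these leaves. Let $s_a$ be the number of sources above $a$, and $f_a$ the image of $e_0$ under the subtree standing on $a$. Then $f_a$ has degree $s_a$, the parameter of $a$ is $x_a=(-1)^{s_a}u_a$, and the image of $e_1$ is $f_a\wedge\zeta_a/\{x_a\}$.

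Let $v$ have upper legs $a,b$ and lower leg $c$. By \eqref{vertex},
$$f_c=\begin{cases}(-1)^{s_a+s_b}\{u_c\}\,f_a\wedge f_b,&v\notin Q,\\[2pt]
f_a\wedge\Big(\dfrac{\zeta_b}{\{u_b\}}-\dfrac{u_a\zeta_a}{\{u_a\}}\Big)\wedge f_b,&v\in Q.\end{cases}$$
Let $\lambda$ be the product of $\{u_c\}$ over all vertices. Let $\eta_v$ be the vector in parentheses times $(-1)^t/\{u_c\}$, where $t$ is the distance from $v$ to the lowest vertex.

Argue by induction, with $v$ the lowest vertex. Passing from the two subtrees to the whole tree raises each $t$ by one, which gives the sign $(-1)^{s_a+s_b}$. By the definition of $\epsilon$, the product $\eta_Q$ equals $\eta_{Q\cap\mathcal L(v)}\wedge\eta_{Q\cap\mathcal R(v)}$ in the first case, and
$$(-1)^{s_a+s_b}\,\eta_{Q\cap\mathcal L(v)}\wedge\eta_v\wedge\eta_{Q\cap\mathcal R(v)}$$
in the second. In both cases $f_c=\lambda\eta_Q$.
\end{proof}

\subsection{Determinant Formula}
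Let $\GG$ have $2n>0$ vertices and a coloring $C$. Call a set $Q$ of vertices \emph{balanced} if it contains half of the vertices of each component. For balanced $Q$ there is a unique coloring $C_Q$ that agrees with $C$ outside the trees and has $Q$ as its set of sources. It has the same holonomy as $C$.

\begin{prop}[Determinant Theorem]\label{det}
There are vectors $p_v\in\C^n$, one for each vertex, such that for every balanced $Q=\{v_1,\dots,v_n\}$
\begin{equation}\label{minors}
\UD^2(\GG,C_Q)=\epsilon(v_1,\dots,v_n)\det(p_{v_1},\dots,p_{v_n}).
\end{equation}
\end{prop}

\begin{proof}
Cut $\GG$ at the first trunk. Bend each other trunk up on the right of its tree, and move the rest of the graph above the trees. By \eqref{cup} and \ref{tree}, a tree with a bent trunk of parameter $x$ gives the vector
$$\lambda\,\eta_{Q'}\wedge(\xi'-x\zeta/\{x\}).$$
Here $Q'$ is its part of $Q$ and $\xi'$ corresponds to the bent trunk. The sizes of the sets $Q'$ are fixed. So the vector obtained from $e_0$ just above the trees is $\eta_Q\wedge\psi$, with $\psi$ decomposable and independent of $Q$.

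The rest is a tangle without vertices whose coloring does not depend on $Q$. Followed by $e^0$, it gives a linear form $\varphi$ on an exterior algebra. We claim that $\varphi$ is decomposable, that is, a scalar times an exterior product of 1-forms.

The middle block of \eqref{rho} has determinant $-xy$, which is the product of the two outer entries. So a crossing is a scalar times $\Lambda g$ for an invertible linear map $g$. A minimum in positions $k,k+1$ is the map
$$f\mapsto(\xi_{k+1}-x\xi_k)\wedge(\Lambda g)f,$$
where $g$ changes the signs of $\xi_1,\dots,\xi_{k-1}$ and shifts the later indices by two. A maximum is the transpose of a map of the same kind. Precomposition with any of these maps preserves decomposable forms. The claim follows by induction from the top of the tangle.

Contracting $\varphi$ with $\psi$ gives a decomposable form again. Hence $\UD^2(\GG,C_Q)$ is the value on $\eta_Q$ of some $\varphi_1\wedge\dots\wedge\varphi_n$. Put $p_v=(\varphi_1(\eta_v),\dots,\varphi_n(\eta_v))$.
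\end{proof}

\begin{prop}[Corollary]\label{all}
The value of $\UD^1$ or $\UD^2$ on any coloring of $\GG$ with the holonomy of $C$ is a non-zero multiple of a maximal minor of $(p_v)$. The columns of the minor are the even vertices, respectively the sources. The factor is given by \eqref{compare}, \ref{shift} and \eqref{minors}.
\end{prop}

\begin{proof}
By \ref{reduction} it suffices to treat an $sl(2)$-coloring. Its set $Q$ of sources is balanced. It differs from $C_Q$ by twice an integer cycle, and such a cycle is a sum of oriented circles.
\end{proof}

In particular, two orientations with the same even vertices give the same $\UD^1$ up to this factor.

\section{Absence of Further Relations}

\subsection{Density}
The right hand sides of \eqref{minors}, for all $n$-element sets $Q$ and all matrices $(p_v)$, form a variety $\mathcal C$ of dimension $n^2+1$. Up to the signs $\epsilon$, it is the cone over the Grassmannian of $n$-planes in $\C^{2n}$.

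\begin{prop}[Density Theorem]\label{dense}
Fix a connected abstract graph with $2n>0$ vertices, a planted tree as in Section \ref{trees}, and any coloring $C$. As $\GG$ runs over the framed embeddings with the tree in this position, the collections $\big(\UD^2(\GG,C_Q)\big)_Q$ form a Zariski dense subset of $\mathcal C$.
\end{prop}

\subsection{Proof of \ref{dense}}
There are $r=2n+1$ leaves. By \eqref{fusion}, $\Lambda E$ is the direct sum of the images of all the $V_Q$. So the $\eta_v$ are independent. They are killed by $Y$, and hence form a basis of $E_0=\Ker Y\cap E$.

An embedding is given by a tangle $T$ on top of the tree, and its invariants are, up to a fixed factor, the coordinates of the form $\varphi_T=e^0\circ\RT^2(T)$ on $\Lambda^nE_0$. Let $\mathcal Z$ be the Zariski closure of the set of these forms. Its elements are decomposable. The group $GL(E_0)$ is transitive on non-zero decomposable forms, so it suffices to show that $\mathcal Z$ is non-zero and invariant under it.

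\smallskip
\emph{$\mathcal Z$ is a non-zero cone.} Let $T$ be a braid followed by maxima. Then $\RT^2(T)\ne0$, so it is non-zero on some summand isomorphic to the module of the trunk. Thus $\varphi_T\neq0$ on $\Lambda^nE_0$.

Next tie, on an edge of parameter $x$, a 0-framed twist knot with Conway polynomial $1+mz^2$, $m\in\Z$. By \eqref{link} this multiplies $\varphi_T$ by $1+m\{x\}^2$. So $\mathcal Z$ contains the whole line through any $\varphi_T$.

\smallskip
\emph{Symmetries of $\mathcal Z$.} By \eqref{rho}, a full twist of the leaves $k,k+1$, with parameters $x,y$, is a non-zero scalar times $\Lambda(1+P_k)$, where
$$P_k=\alpha_k\otimes\alpha^k,\quad \alpha_k=\xi_{k+1}-x\xi_k,\quad
\alpha^k=\frac{x(y^2-1)\xi^k+(1-x^2)\xi^{k+1}}{x^2y^2}.$$
For antiparallel strands of the same weight we have $y=-x^{-1}$, and this operator is $\id-\{x\}\,{\cup}\circ{\cap}$. Its $m$th power is $\id-m\{x\}\,{\cup}\circ{\cap}$, because ${\cap}\circ{\cup}=0$.

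Draw the full twist of leaves $k,k+1$ as a finger of one strand hooked around the other. Put $m$ full twists into the two sides of the finger. The term ${\cup}\circ{\cap}$ cuts off the finger and leaves a meridian on the other strand, which acts as a non-zero scalar by \eqref{link}. So the new tangle acts as a non-zero multiple of
$$\Lambda(1+P_k)+m\mu\,\id,$$
with $\mu\ne0$ independent of $m$.

Inserting it below $T$ gives another embedding of the same graph. Since $\mathcal Z$ is a closed cone, it is preserved by every linear combination of $\id$ and $\Lambda(1+P_k)$. As $P_k$ has rank one, these combinations include $\Lambda(1+tP_k)$ for all $t\in\C$. Therefore the Lie algebra $\mathfrak g$ of the stabilizer of $\mathcal Z$ in $GL(E_0)$ contains all the $P_k$.

\smallskip
\emph{$\mathfrak g$ is irreducible.} The $\alpha_k$ form a basis of $E_0$. The common kernel of the $\alpha^k$ in $E$ is spanned by $\zeta$, and $\zeta\notin E_0$ because $Y\zeta=\{x_1\cdots x_r\}\neq0$. So a non-zero invariant subspace of $E_0$ contains some $\alpha_k$. Since $\alpha^{k\pm1}(\alpha_k)\ne0$, it contains all of them.

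\smallskip
\emph{$\mathfrak g=gl(E_0)$.} Some two leaves $k,k+1$ meet at a vertex. For them $\alpha^k(\alpha_k)=(xy)^{-2}-1\neq0$. So $\mathfrak g$ contains an idempotent $P=\alpha\otimes\alpha^*$ of rank one.

For $a\in\mathfrak g$, the element $(1-P)aP$ is an eigencomponent of $a$ under $\operatorname{ad}P$, and $PaP\in\C P$. Hence $a\alpha\otimes\alpha^*=aP$ lies in $\mathfrak g$. For $u\in\mathfrak g\alpha$ we then have
$$au-\alpha^*(a\alpha)u=[a,u\otimes\alpha^*]\alpha\in\mathfrak g\alpha.$$
So $\mathfrak g\alpha$ is invariant and equals $E_0$. Thus $\mathfrak g$ contains all $u\otimes\alpha^*$ and, dually, all $\alpha\otimes u^*$. Their commutators, together with $P$, span $gl(E_0)$. \qed

\section{Graphs in 3-Manifolds}

\subsection{Encircling}
Let $\mathcal E_\beta$ be the operator on a tensor product $N$ of modules $I(A_k)$ given by a 0-framed circle of weight $\beta$ that links all the strands positively. Put $y=\im^{\beta+1}$.

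\begin{prop}[Lemma]\label{circle}
$\mathcal E_\beta=\im^{\beta H}\big(y(K-K^{-1})-\{y\}YX\big)$. In particular, on $I(A)$ it is the scalar $\im^{A\beta-1}/d(A)$. If all eigenvalues of $H$ on $N$ are even integers, then
$$d(\beta)\mathcal E_\beta=-\im^{\beta H}YX,$$
which is a Laurent polynomial in $y^2$.
\end{prop}

\begin{proof}
Let $Hv=\nu v$. The $e_0$-component of $R_{21}R(v\otimes e_0)$ is $\im^{\nu(\beta+1)}v$. The $e_1$-component of $R_{21}R(v\otimes e_1)$ is $\im^{\nu(\beta-1)}v+\im^{\nu\beta}y^{-1}\{y\}YXv$. The quantum trace adds these with coefficients $y$ and $-y$.
\end{proof}

\subsection{Surgery Invariant}\label{surg}
Let $\GG$ be a colored graph, possibly empty, in a closed connected oriented 3-manifold $M$. Let $\omega\in H^1(M\sminus\GG;\C/2\Z)$ be non-zero and equal to $A+1$ on the meridian of each edge of weight $A$.

A surgery link $L$ for $M$ is \emph{computable} if $\omega$ is non-zero on all its meridians. Sliding a strand over a component changes the value on that component by plus or minus the value on the strand, so computable links exist. Choose weights $A_k$ on the components of $L$ with $A_k+1$ representing these values. Let $\sigma_\pm$ be the numbers of positive and negative eigenvalues of the linking matrix.

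We use the following theorem of Costantino, Geer and Patureau-Mirand \cite[Section 4]{CGP}. \emph{Color the components of a computable link with $d(A_k)I(A_k)+d(A_k+2)I(A_k+2)$. Then $\UD^2(\GG\cup L)/(D_+^{\sigma_+}D_-^{\sigma_-})$ depends only on $(M,\GG,\omega)$.} Here $D_\pm$ are the factors produced by blowing down a $(\pm1)$-framed meridian colored in this way.

The conventions of \cite{CGP} are related to ours as follows. Their generators $H,E,F$ for $r=2$ are our $-H$, $X$, $Y/2\im$, and their $d$ differs by a constant factor. A non-orientable framing is made orientable by adding half-twists and dividing by their scalars. In their $sl(2)$ example the value 1 on meridians is excluded as well. At this root of unity that is unnecessary. The weight modules of degree 1 are sums of the $I(2m)$, whose Hopf pairings are non-zero by \ref{circle}, so the general theorem applies with 0 as the only singular degree.

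Since $\omega$ vanishes on the longitudes of $L$, the two terms on each component contribute equally, by \ref{shift}. By \ref{circle}, on a strand of weight $A$ a $(+1)$-framed meridian of weight $-A$, multiplied by $d(A)$, acts as $-\im^{-(A^2-1)/2}$. A $(-1)$-framed meridian of weight $A$ gives $\im^{(A^2-1)/2}$ in the same way. So $D_\pm=\mp2$. Dividing by $2^{b_1(M)}$, we obtain the invariant
\begin{equation}\label{DM}
\UD(M,\GG,\omega)=(-1)^{\sigma_+}\prod_kd(A_k)\;\UD^2(\GG\cup L).
\end{equation}
It has a single term. Hence Theorem \ref{det} holds for graphs in any $M$.

\section{Face State Sums on Shadows}

\subsection{Shadows and Their States}
A \emph{simple polyhedron} is a compact polyhedron in which the link of each point is a circle, a theta graph, the 1-skeleton of a tetrahedron, an arc or a tripod. The points of the first three kinds form its \emph{faces}, \emph{edges} and \emph{vertices}. The others form its boundary.

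Let $W$ be a compact connected oriented 4-manifold and $\GG$ a framed graph, possibly empty, in $M=\p W$. A \emph{shadow} of $(W,\GG)$ is a properly embedded, locally flat simple polyhedron $S$ with $\p S=\GG$, of which $W$ is a regular neighborhood. Each face $F$ has a \emph{gleam} $\gle(F)\in\frac12\Z$, its normal Euler number relative to the adjacent faces and the framing of $\GG$; see \cite{T,CM}. Faces may be arbitrary surfaces. Let $e(F)$ be the number of edges of $\GG$, not counting circles, on the boundary of $F$.

Let $C$ be a coloring of $\GG$. Take a class
$$c\in H_2(S,\GG;\C/2\Z)=H_2(W,\GG;\C/2\Z)$$
whose boundary has coefficient $A+1$ on each edge of weight $A$. Call $c$ \emph{regular} if all its coefficients $c_F$ are non-zero. This says exactly that the weights below are not odd integers.

A \emph{state} of class $c$ is a complex 2-chain $A=\sum A_FF$, zero on non-orientable faces, such that
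$$A_F+1\equiv c_F\pmod 2,\qquad \p A=C+o,$$
where $o$ has coefficient $\pm1$ on each edge of $S$. This is the admissibility condition of \cite[10.1]{V}. The chain $o$ orients the edges. Since $\p\p A=0$, two edges are incoming at each vertex $v$. Let $F(v)$ be the face whose corner they span. The \emph{weight} of the state is
\begin{equation}\label{weight}
w(A)=\prod_Fd(A_F)^{\chi(F)-e(F)}\,\im^{\gle(F)(A_F^2-1)/2}\ \prod_v\frac1{d(A_{F(v)})}.
\end{equation}

Two states have the same $o$ exactly when they differ by an element of $2H_2(S;\Z)$. So there are finitely many states modulo this group.

Poincar\'e duality and inclusion give a map
$$H^1(M\sminus\GG;\C/2\Z)=H_2(M,\GG;\C/2\Z)\to H_2(W,\GG;\C/2\Z).$$
We call the preimages of $c$ its \emph{lifts}.

\begin{prop}[Shadow Formula]\label{shadow}
Let $c$ be regular. There is a character $\gamma$ of $H_2(S;\Z)$ such that $w(A+2m)=\gamma(m)w(A)$ for all states, and such that $\gamma$ is trivial exactly when $c$ has a lift. If $\omega$ is a lift, then the sum
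$$Z(S,c)=\sum_{A\bmod 2H_2(S;\Z)}w(A)$$
satisfies
\begin{equation}\label{main}
Z(S,c)=(-1)^{b_1(W)+b_2^+(W)}\int_{H^1(W;\R/2\Z)}\UD(M,\GG,\omega+\theta)\,d\theta,
\end{equation}
where $d\theta$ is the Haar measure of total mass one.
\end{prop}

If $H_1(W)=0$, the integral is the single value $\UD(M,\GG,\omega)$. The face model \cite[10.5]{V} corresponds to $W=B^4$, with $S$ the mapping cylinder of the projection of the cut graph to a disk. The boundary of this shadow is the connected sum of the graph with a theta graph.

For another example, let $S$ be a torus with gleam 0, so that $M=T^3$. Then $Z=1$. Formula \eqref{DM} gives the same number for the Borromean rings, whose Conway function is $\{x_1\}\{x_2\}\{x_3\}$.

\begin{prop}[Corollary]\label{nosmooth}
$Z(S,c)$ depends only on $(W,\GG,C,c)$ and not on the shadow. It is preserved by any orientation preserving homeomorphism of such data that is smooth on the boundary. \qed
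\end{prop}

\subsection{Cutting Two or Three Strands}
Let $N=I(A_1)\otimes\dots\otimes I(A_r)$ with $r=2$ or $3$, and suppose that $\sum(A_k+1)\in2\Z$. Call the weights \emph{matching} if $\sum A_k=0$ for $r=2$, or $\sum A_k=\pm1$ for $r=3$.

By Schur's lemma and \eqref{fusion}, $\Hom(\C,N)$ and $\Hom(N,\C)$ vanish unless the weights match. If they match, these spaces are spanned by an arc or a tripod. To \emph{cut} matching strands means to sever them and close both sets of ends with this arc or tripod. Put $\tau=d(A_1)$ for $r=2$ and $\tau=1$ for $r=3$. This is the value of the circle or the theta graph.

\begin{prop}[Cutting Lemma]\label{cut}
\textup{(a)} Let a sphere meet a graph in $r$ such strands. Then its $\UD^2$ is zero unless the weights match. If they match, it is $\tau^{-1}$ times the product of the invariants of the two graphs obtained by cutting.

\textup{(b)} The constant term of the Laurent polynomial $d(\beta)\mathcal E_\beta$ on $N$ is zero unless the weights match. If they match, it is $-\tau^{-1}$ times the cut strands.
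\end{prop}

\begin{proof}
(a) The part inside the sphere is an element of $\Hom(\C,N)$, hence a multiple of the arc or tripod. Closing it up determines the multiple.

(b) By \ref{circle} the constant term is $\Pi=-YX\pi_0$, where $\pi_0$ is the projection to the zero eigenspace of $H$. On $N$ we have $X^2=Y^2=0$ and $[Y,X]=K-K^{-1}=0$. So $X$, $Y$ and $H$ annihilate $\Pi$ on both sides. Hence $\Pi$ is zero if the weights do not match, and is a multiple of the cut strands otherwise.

Close all $r$ strands in the plane. The cut strands give $\tau$. The operator $\mathcal E_\beta$ gives a circle of weight $\beta$ with $r$ meridians. By \ref{circle}, $d(\beta)$ times its invariant is
$$d(\beta)^{2-r}\prod_k\im^{A_k\beta-1}=-\im^{\beta\sum A_k}(\im^\beta+\im^{-\beta})^{r-2}.$$
For matching weights its constant term is $-1$.
\end{proof}

\subsection{Proof of \ref{shadow}}
\emph{A Kirby diagram.} Call a face \emph{internal} if it is not adjacent to $\GG$. Remove an open disk from each internal face $F$, and let $L_F$ be the new boundary circle. The resulting polyhedron $S_0$ has boundary $\GG\cup L$. Its neighborhood $W_0$ has only 0- and 1-handles, and $W$ is obtained from $W_0$ by attaching 2-handles along $L$.

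We build $S_0$ from cones over planar graphs. For a neighborhood of the edges and vertices, take a cone over a tetrahedron at each vertex and a cone over a theta graph on each edge not incident to a vertex. Join these by bands of the form $\text{tripod}\times[0,1]$. Every face of $S_0$ reaches the boundary, so the rest can be added as cones over circles and bands $\text{arc}\times[0,1]$. In a face $F$ the number of these cones minus the number of these bands is
\begin{equation}\label{euler}
\chi(F)-1\ \text{ if $F$ is internal},\qquad \chi(F)-e(F)\ \text{ otherwise}.
\end{equation}

The cones thicken to the 0-handles of $W_0$ and the bands to its 1-handles. By the definition of gleams, the framing of $\GG\cup L$ differs from the one assembled from the planar framings by $2\gle(F)$ positive half-twists in total on the boundary edges of each $F$.

Choose a maximal tree of bands. Along it the planar graphs are joined by connected sums in $S^3$. Each of the remaining $k$ bands is drawn as two or three parallel strands, encircled by a component of a 0-framed unlink $U=U_1\cup\dots\cup U_k$. Then $L\cup U$ is a surgery link for $M$.

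The linking numbers of $L$ with $U$ give the differential $\p:\Z^L\to\Z^k$ of the handle complex. Its kernel is $H_2(W)=H_2(S)$ and its cokernel is $H_1(W)$. The linking matrix vanishes on $U$, and on $\Ker\p$ it is the intersection form. Therefore
\begin{equation}\label{sig}
\sigma_+(L\cup U)=b_2^+(W)+\operatorname{rank}\p=b_2^+(W)+k-b_1(W).
\end{equation}

\smallskip
\emph{Weights of states as constant terms.} Give $L_F$ a weight $A_F$ with $A_F+1\equiv c_F$, and give $U_l$ a weight $\beta_l$. Put
$$\Phi(A,t)=\prod_{F\text{ internal}}d(A_F)\prod_ld(\beta_l)\;\UD^2(\GG\cup L\cup U),\qquad t_l=e^{\pi\im(\beta_l+1)}.$$
Since $c$ is a cycle, the strands of every band satisfy the parity assumption of \ref{cut}. By \ref{circle}, $\Phi$ is a Laurent polynomial in $t=(t_1,\dots,t_k)$.

To find its constant term, apply \ref{cut}(b) to the $k$ encircled bands and then \ref{cut}(a) to the others. The result is zero unless the weights match at all bands. They do so exactly when they extend to a state $A$, which is then unique.

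In that case we get $(-1)^k$ times the product of the values of the planar graphs, the factors $\tau^{-1}$, the half-twists and the factors $d(A_F)$ of the internal faces. The sinks of the tetrahedron at $v$ lie on the two incoming edges, so its value is $1/d(A_{F(v)})$. By \eqref{euler} the product is \eqref{weight}. Thus
\begin{equation}\label{CT}
\text{the constant term of }\Phi(A,t)\text{ is }(-1)^kw(A),
\end{equation}
where we put $w(A)=0$ if the weights do not extend to a state.

\smallskip
\emph{Summation.} Fix one choice $A^0$ of weights on $L$ and write $\Phi(A^0,t)=\sum_\nu a_\nu t^\nu$. The other choices are $A^0+2m$ with $m\in\Z^L$.

Let $\omega_t$ be the holonomy of $\GG\cup L\cup U$, and $L'_F$ the longitude of $L_F$. For some character $\gamma$ of $\Z^L$, independent of $t$, we have
$$\prod_Fe^{\pi\im m_F\omega_t(L'_F)}=\gamma(m)\,t^{\p m}.$$
By \ref{shift}, $\Phi(A^0+2m,t)=\gamma(m)t^{\p m}\Phi(A^0,t)$. So \eqref{CT} gives
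\begin{equation}\label{coef}
w(A^0+2m)=(-1)^k\gamma(m)\,a_{-\p m}.
\end{equation}
This proves the transformation rule under $\Ker\p$.

The class $\omega_t$ always vanishes on the longitudes of $U$. So it extends over $M\sminus\GG$ exactly when $\gamma(m)t^{\p m}=1$ for all $m$. These extensions are all the lifts of $c$. Indeed, $H_2(W_0)=0$, so a class in $H_2(W,\GG;\C/2\Z)$ is determined by its boundary and its coefficients on the 2-handles. For the image of a class $\omega$, these coefficients are its values on the meridians of $L$. As $\C^*$ is divisible, a lift exists exactly when $\gamma$ is trivial on $\Ker\p$.

Let $\omega=\omega_{t_0}$ be a lift. Then $\gamma(m)=t_0^{-\p m}$, and summing \eqref{coef} over $\Z^L/\Ker\p$ gives
$$Z(S,c)=(-1)^k\sum_{\nu\in\operatorname{Im}\p}a_\nu t_0^\nu
=(-1)^k\int_{\Hom(H_1(W),U(1))}\Phi(A^0,t_0u)\,du .$$

\smallskip
\emph{Identification of the integrand.} Let $t=t_0u$. If all $t_l\ne1$, the link $L\cup U$ is computable, and \eqref{DM} reads
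$$\Phi(A^0,t)=(-1)^{\sigma_+(L\cup U)}\UD(M,\GG,\omega_t).$$
If some $t_l=1$, slide a strand of $\GG\cup L$ over each such $U_l$, which makes the link computable. This is an isotopy of $\GG\cup L$ in $\p W_0$. By invariance of \eqref{DM} in $\p W_0$, it preserves $\Phi$ for generic $t$, after the corresponding change of the variables $t_l$. By continuity it does so for all $t$. Hence the equality holds in this case too. Together with \eqref{sig} it proves \eqref{main}. \qed

\subsection{Existence of Regular Shadows}

\begin{prop}[Existence Theorem]\label{exist}
Let $W$ have a handle decomposition with indices at most $2$, let $\GG\subset\p W$ be a colored framed graph, and let $c$ be a class as above of infinite order. Then $(W,\GG)$ has a shadow on which $c$ is regular.
\end{prop}

\begin{proof}
Write the union of the 0- and 1-handles as $P\times D^2$, where $P$ is a disk with holes. Let $L$ be the attaching link of the 2-handles. The class $c$ is determined by its coefficients on $\GG\cup L$, so some 1-stratum $e$ has a coefficient $a$ of infinite order. Slide $e$ over each 2-handle with coefficient zero. Now all coefficients on $\GG\cup L$ are non-zero.

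Draw $\GG\cup L$ as a diagram on $P$. By the standard construction \cite{T}, $W$ collapses to the simple polyhedron made of $P$, the mapping cylinder of the projection, and the cores of the 2-handles. Zero coefficients of $c$ can occur only on regions of $P$. They do occur along $\p P$.

Let $D\subset\operatorname{Int}P$ be a disk that shares a short boundary arc with $e$ and lies to the left of it there. Pushing this arc across $D$, above the rest of the diagram, is an isotopy. With a suitable orientation of $P$, it adds $a$ to all coefficients in $D$.

Let $P_0$ be $P$ minus an open collar that misses the diagram. Choose $N\ge1$ so that $c_F+ma\ne0$ for all $m\ge N$ and all regions $F$ of the original diagram. Push $e$ across finitely many disks in general position that cover $P_0$ at least $N$ times. Use further disks to fill the components of the complement of their union that are not adjacent to $\p P$.

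All coefficients over $P_0$ are now non-zero. At a point outside $P_0$ covered by $m$ disks the coefficient is $ma$. So the only regions with coefficient zero are annuli, each lying between a component of $\p P$ and an embedded circle. Collapsing these annuli leaves the required shadow.
\end{proof}

\subsection{Classes of Finite Order}\label{finite}
Some restriction in \ref{exist} is natural. For instance, a class of order two can be regular only on a shadow without edges. We do not determine which classes of finite order have regular shadows. Nevertheless, the right hand side of \eqref{main} is computed by a face state sum for every $c\ne0$ that has a lift.

To see this, choose a strand of $\GG\cup L$ on which $c$ has a non-zero coefficient $A+1$, and let $x=\im^{A+1}$. Add to $\GG$ two 0-framed circles forming the Bing double of a meridian of this strand. Give them irrational weights, with parameters $x_1,x_2$. This is a variant of the stabilization by a Hopf link used in \cite{CGP}.

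All new linking numbers vanish, so each lift extends to the complement of the enlarged graph. The new circles form the Borromean rings with the strand. By \eqref{link} and \ref{cut}(a), every value of the integrand in \eqref{main} is multiplied by the same non-zero number
$$\{x\}^2\{x_1\}\{x_2\}.$$
The new class has infinite order, so \ref{exist} and \ref{shadow} apply to it.

In particular, take $W$ without 1-handles. Then for every closed connected oriented $M$, every colored graph $\GG\subset M$ and every $\omega\ne0$ as in Section \ref{surg}, the invariant $\UD(M,\GG,\omega)$ is an explicit non-zero multiple of a finite face state sum with the weights \eqref{weight}.

\end{document}
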